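\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\RR}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}

\title{\bf A short construction of separable infinity harmonic functions in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} Bidaut-V\'eron, Garcia-Huidobro and V\'eron proved that the cone over a smooth spherical domain carries positive infinity harmonic functions $r^{-\beta}\psi(\sigma)$ and $r^{\mu}\omega(\sigma)$, vanishing on its lateral boundary, for exactly one $\beta>0$ and one $\mu>0$. We give a short proof which uses only the definition of viscosity solutions and one ordinary differential equation. It requires no regularity of the domain, and it shows that both exponents are explicit functions of the inradius.}

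\tableofcontents

\section{Introduction}

Let $N\ge2$, let $S\subsetneq S^{N-1}$ be a nonempty connected open set, and let $C_S=\{r\sigma:r>0,\ \sigma\in S\}$. We look for positive viscosity solutions of
\begin{equation}\label{I1}
\Delta_\infty u:=\tfrac12\nabla|\nabla u|^2\cdot\nabla u=0\qquad\text{in }C_S
\end{equation}
which vanish continuously on $\partial C_S\setminus\{0\}$ and are \emph{separable}, that is
\begin{equation}\label{I2}
u(r,\sigma)=r^k\psi(\sigma).
\end{equation}
Such a solution is called singular if $k=-\beta<0$ and regular if $k=\mu>0$. On the sphere we write $\ell$ for the geodesic distance, $\nabla'$ for the gradient, and $\Delta'_\infty\phi=\frac12\nabla'|\nabla'\phi|^2\cdot\nabla'\phi$. The only geometric quantity that will matter is the \emph{inradius} of $S$,
\begin{equation}\label{I3}
R=\max\rho\in(0,\pi],\qquad\text{where }\ \rho(\sigma)=\ell(\sigma,S^{N-1}\setminus S).
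\end{equation}

For the $p$-Laplacian with $p<\infty$, separable solutions go back to Krol \cite{Kr}, Tolksdorf \cite{To}, and Kichenassamy and V\'eron \cite{KV}. Porretta and V\'eron \cite{PV} obtained them from an ergodic problem on $S$. For $p=\infty$ the planar solutions are due to Aronsson \cite{Ar}. Bhattacharya \cite{Bh2,Bh3} used them to study singularities in half-spaces and cones, and Lundstr\"om and Singh \cite{LS} gave sharp estimates in planar sectors.

General cones were treated by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}. Their main result \cite[Theorems B and 2.1]{BGV} is the existence and uniqueness of the two exponents when $\partial S$ is $C^3$. They study the ergodic problem
\begin{equation}\label{I4}
-\Delta'_\infty w+\gamma|\nabla'w|^4+(2\gamma+1)|\nabla'w|^2+\lambda=0\quad\text{in }S,
\qquad\lim_{\rho(\sigma)\to0}w(\sigma)=\infty,
\end{equation}
by means of two regularizations, boundary barriers, a Bernstein estimate and a comparison principle, and then solve $\lambda(\beta)=\beta+1$ by continuity. For non-smooth $S$ they approximate the domain. There they obtain uniqueness of the exponent from a boundary Harnack inequality, when $S$ is Lipschitz and satisfies the interior sphere condition.

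None of these tools is needed to prove Theorems A and B below. We begin with the ergodic constant.

\begin{thmA}
Let $S\subsetneq S^{N-1}$ be any domain and $\gamma>0$. Problem \eqref{I4} has a viscosity solution $w\in C(S)$ if and only if
\begin{equation}\label{I5}
\lambda=\lambda(\gamma):=\frac1{4\gamma^3}\Big(\frac{\pi^2}{4R^2}-\gamma(2\gamma+1)\Big)_+^2 .
\end{equation}
Every solution is locally Lipschitz continuous.
\end{thmA}

The next statement contains the main theorem of \cite{BGV}. It also contains the results on non-smooth domains in their Theorems D and E, and the uniqueness of the exponent in their Theorem F.

\begin{thmB}
Let $S\subsetneq S^{N-1}$ be any domain and $k\ne0$. Equation \eqref{I1} has a positive solution of the form \eqref{I2}, with $\psi\in C(\overline S)$ and $\psi=0$ on $\partial S$, if and only if $k=-\beta_s$ or $k=\mu_s$, where
\begin{equation}\label{I6}
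\beta_s=\frac{\pi^2}{4R(\pi+R)},\qquad
\mu_s=\begin{cases}\dfrac{\pi^2}{4R(\pi-R)}&\text{if }R\le\pi/2,\\[3mm]1&\text{if }R\ge\pi/2.\end{cases}
\end{equation}
Every such $\psi$ belongs to $C^{0,1}(\overline S)$, and the regular solutions vanish on the whole of $\partial C_S$. Both exponents are nonincreasing functions of $S$ with respect to inclusion.
\end{thmB}

The estimates used in the proof also give information on $\psi$. The first part of the next result removes the symmetry assumption from the uniqueness statement of \cite[Theorem C]{BGV}. The second part gives the comparability of solutions in \cite[Theorem F]{BGV}.

\begin{thmC}
Let $k$ and $\psi$ be as in Theorem B, with $\max\psi=1$.

{\rm(i)} If $S$ is a spherical cap, then $\psi$ is uniquely determined by $k$ and is rotationally invariant.

{\rm(ii)} If $S$ is Lipschitz and satisfies a uniform interior sphere condition, then $c^{-1}\rho\le\psi\le c\rho$ for some $c=c(S)>0$.
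\end{thmC}

The explicit formulas make three statements of \cite{BGV} more precise. The constant $\lambda(\gamma)$, said there to be positive, vanishes for large $\gamma$. The regular exponent $\pi^2/(4\alpha(\pi-\alpha))$ given there for a cap of opening $\alpha$ is correct only for $\alpha\le\pi/2$. Finally, monotonicity in $S$ holds only in the wide sense, since nested domains may have the same inradius.

The proof rests on one observation. Let $f:[0,L]\to[0,1]$ be the increasing one-dimensional solution of the spherical equation. If $|\nabla'h|$ is a constant $\kappa$, then $f(h)$ is a strict supersolution for $\kappa>1$ and a strict subsolution for $\kappa<1$. Taking for $h$ multiples of distance functions yields one upper and one lower estimate. These two estimates determine $L$ in terms of $R$, and the first also shows that the largest subsolution bounded by $1$ is a solution.

Several ideas come from earlier work. The role of the inradius in eigenvalue problems for $\Delta_\infty$ was found by Juutinen, Lindqvist and Manfredi \cite{JLM}. Closest to our argument are two papers. Blanc \cite{Bl} computed the principal eigenvalue $(\pi/2R)^2$ of the normalized infinity Laplacian by composing a one-dimensional profile with distance functions. Liu and Mitsuishi \cite{LM} solved the eigenvalue problem of \cite{JLM} in metric spaces by comparison at an incenter and Perron's method. Lemma \ref{upper} below is a two-point estimate of Modica type, in the form used by Andrews and Xiong \cite{AX}. Lemma \ref{lower} is a variant of comparison with cones \cite{CEG} and of the resulting Harnack inequality \cite{Bh1}. The existence proof is Ishii's version of Perron's method \cite{Is}, and the profile is integrated through $f'/f$, as in \cite{BGV}. All that is needed for Theorems A and B is proved here. To our knowledge, \eqref{I5} and \eqref{I6} are new for domains without rotational symmetry.

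\section{The spherical problem}

For real numbers $a,b$ we set
\[
\CE[\phi]=\Delta'_\infty\phi+a\,\phi\,|\nabla'\phi|^2+b\,\phi^3 .
\]
A function $\phi$ \emph{touches $\psi$ from above at $\sigma$} if it is $C^2$ near $\sigma$, $\phi\ge\psi$ near $\sigma$, and $\phi(\sigma)=\psi(\sigma)$. A continuous function $\psi$ is a (viscosity) \emph{subsolution} if $\CE[\phi](\sigma)\ge0$ for all such $\phi$ and $\sigma$. \emph{Supersolutions} are defined by reversing the inequalities, and a solution is both. Classical subsolutions are subsolutions, and so is the maximum of two subsolutions. Since $\CE[c\phi]=c^3\CE[\phi]$, these notions are preserved under multiplication by $c>0$. We consider the problem
\begin{equation}\label{P}
\CE[\psi]=0\ \text{ and }\ \psi>0\ \text{ in }S,\qquad\psi\in C(\overline S),\qquad\psi=0\ \text{ on }\partial S .
\end{equation}
It has no solution if $b<0$, because the constant $\max\psi$ touches $\psi$ from above. In the rest of this section we assume
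\begin{equation}\label{L}
a>0,\qquad b\ge0,\qquad\text{and we set }\ L=\frac{\pi}{2\sqrt{a+2\sqrt b}} .
\end{equation}

\begin{theorem}\label{main}
Problem \eqref{P} has a solution if and only if either $b>0$ and $L=R$, or $b=0$ and $L\le R$. Every solution is Lipschitz continuous in $\overline S$.
\end{theorem}

\subsection{Problem on an interval}

\begin{lemma}\label{ode}
There is an increasing concave $C^1$ bijection $f:[0,L]\to[0,1]$, smooth with $f'>0$ in $(0,L)$, such that
\begin{equation}\label{O}
f'^2f''+aff'^2+bf^3=0\quad\text{in }(0,L),\qquad f'(L)=0 .
\end{equation}
If $b>0$, then $f''(t)\to-\infty$ as $t\to L$.
\end{lemma}

\begin{proof}
Put $H(y)=y^4+ay^2+b$. Then $\int_0^\infty y^2H^{-1}dy=L$. This is clear if $b=0$. If $b>0$, the substitutions $y\mapsto\sqrt b/y$ and then $s=y-\sqrt b/y$ give
\[
2\int_0^\infty\frac{y^2\,dy}{H(y)}=\int_0^\infty\frac{(y^2+\sqrt b)\,dy}{H(y)}=\int_{-\infty}^\infty\frac{ds}{s^2+a+2\sqrt b}=2L .
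\]
We can therefore define $Y:(0,L]\to[0,\infty)$ and $f$ by
\[
t=\int_{Y(t)}^\infty\frac{y^2\,dy}{H(y)},\qquad f(t)=\exp\Big(-\int_t^LY\Big).
\]
In $(0,L)$ we have $Y^2Y'=-H(Y)$. Hence $f'=Yf>0$ and $f''=-(a+bY^{-2})f<0$, which is the equation in \eqref{O}. The assertions at $t=L$ follow from $Y(L)=0$. At the other end, $f(0+)=0$ because $\int_0^LY=\int_0^\infty y^3H^{-1}dy=\infty$, and $f$ is $C^1$ up to $0$ because $f''$ is bounded there.
\end{proof}

Let $h$ be smooth on an open subset of the sphere, with $0<h<L$ and $|\nabla'h|\equiv\kappa>0$. Then $\Delta'_\infty f(h)=\kappa^4f'^2f''$, where $f$ and its derivatives are evaluated at $h$. By \eqref{O},
\begin{equation}\label{K}
\CE[f(h)]=(1-\kappa^2)\big(a\kappa^2ff'^2+b(1+\kappa^2)f^3\big)\quad\text{has the sign of }1-\kappa .
\end{equation}
We shall apply this to affine functions of $\ell(\cdot,\xi)$, which is smooth with unit gradient where $0<\ell(\cdot,\xi)<\pi$.

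\subsection{Two-sided estimates}

Let $\CF$ be the set of continuous functions $\psi:S^{N-1}\to[0,1]$ which vanish outside $S$ and are subsolutions in $S$.

\begin{lemma}\label{upper}
If $\psi\in\CF$, then $z=f^{-1}\circ\psi$ is $1$-Lipschitz on $S^{N-1}$. In particular $z\le\rho$, and $\psi$ is Lipschitz with constant $f'(0)$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $c\psi$ and letting $c\uparrow1$, we may assume $z<L$. Fix $\xi\in S^{N-1}$ and $\kappa>1$, and let $\sigma$ be a maximum point of $z-\kappa\ell(\cdot,\xi)$. It suffices to show that $\sigma=\xi$, since then $z\le z(\xi)+\kappa\ell(\cdot,\xi)$ and we can let $\kappa\downarrow1$.

Suppose $\sigma\ne\xi$. Then $z(\sigma)>z(\xi)\ge0$, so $\sigma\in S$. Let $\eta$ be the midpoint of a shortest arc from $\xi$ to $\sigma$. (This is Calabi's device \cite{Ca} for avoiding the antipode of $\xi$.) By maximality and the triangle inequality,
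\[
z\le z(\sigma)+\kappa\big(\ell(\cdot,\xi)-\ell(\sigma,\xi)\big)\le z(\sigma)+\kappa\big(\ell(\cdot,\eta)-\ell(\sigma,\eta)\big)=:h ,
\]
with equality at $\sigma$. Thus $f(h)$ touches $\psi$ from above at $\sigma$. But $\CE[f(h)](\sigma)<0$ by \eqref{K}, a contradiction.
\end{proof}

We write $B_t(\xi)=\{\sigma:\ell(\sigma,\xi)<t\}$.

\begin{lemma}\label{lower}
Let $\psi\ge0$, $\psi\not\equiv0$, be a supersolution in $S$. Then $\psi>0$ in $S$. Moreover, if $\ell(\sigma,\xi)<t\le\rho(\xi)$, then
\begin{align}
\psi(\sigma)&\ge\psi(\xi)\big(1-\ell(\sigma,\xi)/t\big)^2,\label{H1}\\
\psi(\sigma)&\ge\psi(\xi)\,f\big(t-\ell(\sigma,\xi)\big)/f(t)\qquad\text{provided }t\le L.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
By continuity in $t$ we may assume $t<\rho(\xi)$, so that $B=B_t(\xi)$ has its closure in $S$.

For \eqref{H1} we may assume $\psi(\xi)>0$. Let $\phi=\psi(\xi)(1-\ell(\cdot,\xi)/t)^2$. We have $\psi\ge\phi$ at $\xi$ and on $\partial B$. If $m=\min_{\overline B}(\psi-\phi)$ were negative, $\phi+m$ would touch $\psi$ from below at a point of $B\setminus\{\xi\}$. At that point $\phi+m\ge0$ and $\Delta'_\infty\phi>0$, so $\CE[\phi+m]>0$, which is impossible. This proves \eqref{H1}. It follows that $\{\psi>0\}$ is both open and closed in $S$, hence equal to $S$.

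For \eqref{H2}, let $0<\kappa<1$ and $\phi=f\big(\kappa(t-\ell(\cdot,\xi))\big)$. The quotient $\phi/\psi$ vanishes on $\partial B$, so its maximum $m>0$ is attained at a point of $B$. If this point were not $\xi$, then $\phi/m$ would touch $\psi$ from below there, with $\CE[\phi/m]>0$ by \eqref{K}. Hence $\phi/\psi\le\phi(\xi)/\psi(\xi)$ in $B$. Let $\kappa\uparrow1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{Step 1: The condition is necessary.} Let $\psi$ solve \eqref{P}. We normalize it by $\max\psi=1$ and extend it by $0$, so that $\psi\in\CF$. By Lemma \ref{upper}, $\psi$ is Lipschitz and
\[
L=\max f^{-1}\circ\psi\le\max\rho=R .
\]
Next, let $\sigma,\xi$ be points of the open set $U=\{\rho>L\}$ with $\ell(\sigma,\xi)<L$. We apply \eqref{H2} with $t=L$, and again with $\sigma$ and $\xi$ exchanged. Since $f(L)=1$ and $f'(L)=0$, we get
\[
|\ln\psi(\sigma)-\ln\psi(\xi)|\le-\ln f\big(L-\ell(\sigma,\xi)\big)=o\big(\ell(\sigma,\xi)\big).
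\]
Thus $\psi$ is locally constant in $U$, and the equation gives $b\psi^3=0$ there. If $b>0$, then $U$ must be empty, and so $L=R$.

\medskip
\noindent\emph{Step 2: The largest subsolution.} Assume now that the condition of the theorem holds. Choose $\xi$ with $\rho(\xi)=R\ge L$ and set
\[
\psi_0=f\big((L-\ell(\cdot,\xi))_+\big).
\]
This function vanishes outside $S$, and by \eqref{K} it is a classical solution in $B_L(\xi)\setminus\{\xi\}$. At any other point, a function $\phi$ touching $\psi_0$ from above has zero gradient: at $\xi$ because $f'(L)=0$, and outside $B_L(\xi)$ because $\psi_0$ is minimal there. At such a point $\CE[\phi]=b\phi^3\ge0$. Hence $\psi_0\in\CF$. Define
\[
\psi(\sigma)=\sup\{v(\sigma):v\in\CF\}.
\]
Then $\psi(\xi)=1$, $\psi=0$ outside $S$, and $\psi$ is Lipschitz by Lemma \ref{upper}.

We check that $\psi\in\CF$. Let $\phi$ touch $\psi$ from above at $\sigma\in S$. After adding $\ell(\cdot,\sigma)^4$ to $\phi$, which does not change $\CE[\phi](\sigma)$, we have $\phi>\psi$ in $\overline B\setminus\{\sigma\}$ for a small cap $B$ centred at $\sigma$. Take $v_n\in\CF$ with $v_n(\sigma)\to\psi(\sigma)$. Let $m_n=\max_{\overline B}(v_n-\phi)$ be attained at $\sigma_n$. Since $v_n\le\psi$, we have $m_n\to0$ and $\sigma_n\to\sigma$. For large $n$ we thus have $\CE[\phi+m_n](\sigma_n)\ge0$, and in the limit $\CE[\phi](\sigma)\ge0$.

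\medskip
\noindent\emph{Step 3: The function $\psi$ is a supersolution.} Suppose that $\phi$ touches $\psi$ from below at $\sigma\in S$ and that $\CE[\phi](\sigma)>0$.

\smallskip
\noindent\emph{Case 1: $\psi(\sigma)<1$.} Subtract $\ell(\cdot,\sigma)^4$ from $\phi$. For a small cap $B$ centred at $\sigma$, and then a small $\delta>0$, we have $\CE[\phi+\delta]>0$ and $\phi+\delta<1$ in $\overline B\subset S$, and $\phi+\delta<\psi$ on $\partial B$. The function equal to $\max\{\psi,\phi+\delta\}$ in $B$ and to $\psi$ elsewhere belongs to $\CF$ and exceeds $\psi$ at $\sigma$. This contradicts the definition of $\psi$.

\smallskip
\noindent\emph{Case 2: $\psi(\sigma)=1$.} Then $\phi$ has a local maximum at $\sigma$, so $\nabla'\phi(\sigma)=0$ and $b=\CE[\phi](\sigma)>0$. By assumption, $L=R$. Let $\sigma_s$ be the point at distance $s$ from $\sigma$ on a shortest arc from $\sigma$ to $S^{N-1}\setminus S$. Then $\rho(\sigma_s)\le L-s$, and Lemma \ref{upper} gives, for some $C$ and all small $s>0$,
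\[
1-Cs^2\le\phi(\sigma_s)\le\psi(\sigma_s)\le f(L-s).
\]
This is impossible, because $f'(L)=0$ and $f''(t)\to-\infty$ as $t\to L$.

\smallskip
Hence $\psi$ is a solution in $S$. It is positive by Lemma \ref{lower}, so it solves \eqref{P}.\qed

\section{The ergodic constant and the exponents}

\subsection{Proof of Theorem A}

Take $a=\gamma(2\gamma+1)$ and $b=\gamma^3\lambda$. For $w$ of class $C^2$,
\[
\CE[e^{-\gamma w}]=\gamma^3e^{-3\gamma w}\big(-\Delta'_\infty w+\gamma|\nabla'w|^4+(2\gamma+1)|\nabla'w|^2+\lambda\big).
\]
Applying this identity to test functions, we see that $w$ solves \eqref{I4} if and only if $\psi=e^{-\gamma w}$ solves \eqref{P}. By Theorem \ref{main}, a solution exists exactly when $b\ge0$ and $2\sqrt b=\big(\frac{\pi^2}{4R^2}-a\big)_+$. This is \eqref{I5}. Since $\psi$ is positive and Lipschitz, $w$ is locally Lipschitz.\qed

\subsection{Proof of Theorem B}

Take $a=k(2k-1)$ and $b=k^3(k-1)$. For $\phi$ of class $C^2$ we have $|\nabla(r^k\phi)|^2=r^{2k-2}(k^2\phi^2+|\nabla'\phi|^2)$, and hence
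\begin{equation}\label{S}
\Delta_\infty(r^k\phi)=r^{3k-4}\,\CE[\phi].
\end{equation}
We first verify that this separation of variables remains valid for viscosity solutions.

\begin{lemma}\label{lift}
Let $\psi\in C(S)$. Then $u=r^k\psi$ is infinity harmonic in $C_S$ if and only if $\CE[\psi]=0$ in $S$.
\end{lemma}

\begin{proof}
If $\phi$ touches $\psi$, then $r^k\phi$ touches $u$ from the same side, so \eqref{S} gives the direct implication. Conversely, let $\CE[\psi]=0$ and let $\Phi$ touch $u$ from above at $x_0$; the other side is symmetric. By scaling we may assume $|x_0|=1$. Put $p=\nabla\Phi(x_0)$. Along the ray through $x_0$ we find $\Phi_r(x_0)=k\psi(x_0)$ and $\Phi_{rr}(x_0)\ge k(k-1)\psi(x_0)$.

If $p$ is a multiple of $x_0$, the restriction $\phi$ of $\Phi$ to the sphere touches $\psi$ from above with zero gradient. Then, at $x_0$,
\[
\Delta_\infty\Phi=\Phi_r^2\Phi_{rr}\ge b\psi^3=\CE[\phi]\ge0 .
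\]
Otherwise the line $x_0+\RR p$ lies in an affine hyperplane $\Pi$ which misses the origin. Let $r^k\phi(\sigma)$ be the $k$-homogeneous function which agrees with $\Phi$ on $\Pi$ near $x_0$. Since $u$ is $k$-homogeneous, $\phi$ touches $\psi$ from above at $x_0$. The functions $\Phi$ and $r^k\phi$ coincide on $\Pi$ and have the same radial derivative at $x_0$. They therefore have the same gradient $p$ at $x_0$, and the same second derivative in the direction $p$. By \eqref{S}, $\Delta_\infty\Phi(x_0)=\CE[\phi](x_0)\ge0$.
\end{proof}

It remains to decide for which $k$ problem \eqref{P} is solvable. If $0<k<1$, then $b<0$ and there is no solution. If $k<0$ or $k\ge1$, then \eqref{L} holds and
\[
\frac{\pi}{2L}=\sqrt{a+2\sqrt b}=|k|+\sqrt{k(k-1)} .
\]
Put $q=\pi/(2R)$. Theorem \ref{main} gives the following conditions.
\begin{itemize}
\item For $k=-\beta<0$, the condition is $\beta+\sqrt{\beta(\beta+1)}=q$, that is, $\beta=q^2/(2q+1)$.
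\item For $k=\mu>1$, it is $\mu+\sqrt{\mu(\mu-1)}=q$, that is, $q>1$ and $\mu=q^2/(2q-1)$.
\item For $k=1$ we have $b=0$, and the condition is $q\le1$.
\end{itemize}
These are the values \eqref{I6}. The function $\psi$ is Lipschitz by Theorem \ref{main}, and $r^{\mu_s}\psi$ tends to $0$ at the vertex. Finally, both exponents are nonincreasing functions of $R$, and $R$ is a nondecreasing function of $S$.\qed

\subsection{Proof of Theorem C}

By Lemma \ref{upper}, $\psi\le f(\min\{\rho,L\})\le f'(0)\rho$. In particular, the maximum of $\psi$ is attained in $K=\{\rho\ge L\}$.

(i) Here $K$ is the concentric closed cap of radius $R-L$, possibly reduced to a point. By Step 1 of the proof of Theorem \ref{main}, $\psi$ is constant on $K$, hence equal to $1$ there. Each $\sigma\in S\setminus K$ is at distance $L-\rho(\sigma)$ from some $\xi\in K$, so \eqref{H2} with $t=L$ gives $\psi(\sigma)\ge f(\rho(\sigma))$. Therefore $\psi=f(\min\{\rho,L\})$.

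(ii) By assumption there is $t\in(0,L]$ such that every point of $\partial S$ lies on the boundary of a cap $B_t(\xi)\subset S$. The set $\{\rho\ge t\}$ is a compact subset of the connected set $S$ and contains $K$. Iterating \eqref{H1}, we get $\psi\ge c_1(S)>0$ on this set.

Now let $d=\rho(\sigma)\in(0,t)$. Let $\zeta\in\partial S$ be a point nearest to $\sigma$, and let $B_t(\xi)$ be a cap as above for $\zeta$. Let $\sigma'$ be the point at distance $d$ from $\zeta$ on a radius from $\zeta$ to $\xi$. By \eqref{H2} and the concavity of $f$,
\[
\psi(\sigma')\ge c_1f(d)/f(t)\ge c_1d/t .
\]
Moreover $\rho(\sigma')=\rho(\sigma)=d$ and $\ell(\sigma,\sigma')\le2d$. By the Harnack chain property of Lipschitz domains \cite{JK}, two such points are joined by a chain $\sigma'=\sigma_0,\dots,\sigma_M=\sigma$ in $S$ with $\ell(\sigma_i,\sigma_{i+1})\le\frac12\rho(\sigma_i)$, where $M$ depends only on $S$. Then \eqref{H1} gives $\psi(\sigma)\ge4^{-M}c_1\rho(\sigma)/t$.\qed

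\medskip
\noindent\emph{Remark.} It is asked in \cite{BGV} whether $\psi$ is unique up to a constant factor. Apart from the case of caps, we do not address this question.

\end{document}
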